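\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bbding}
\usepackage[colorlinks=true]{hyperref}
\setlist[itemize]{label=$\triangleright$}

\newtheoremstyle{statement}{\topsep}{\topsep}{\itshape}{}{\scshape}{. ---}{ }{}
\newtheoremstyle{aside}{\topsep}{\topsep}{}{}{\itshape}{. ---}{ }{}
\theoremstyle{statement}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{aside}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
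\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sh}{\mathcal S\mathrm{h}}
\newcommand{\Log}{\mathcal L\mathrm{og}}
\newcommand{\Top}{\mathcal T\mathrm{op}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\pt}{\mathrm{pt}}

\title{\scshape Exponentiable Higher Toposes\\ and Sections of Sheafification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anel--Lejay and Lurie that an
$\infty$-topos $\cX$ is exponentiable precisely when $\Sh(\cX)$ is a continuous
$\infty$-category. Both implications come from splitting one natural
surjection, the sheafification of presheaves with values in a variable
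$\infty$-logos. The proof needs no injective $\infty$-toposes, no coends and no
model of an exponential.

The same method shows that $\cX$ is exponentiable as soon as $\cX\times-$
preserves pushouts.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Exponentiability and sheafification}

Call an $\infty$-topos $\cX$ exponentiable when $\cX\times-$ admits a right
adjoint, so that the maps from $\cX$ to any $\infty$-topos $\cZ$ form an
$\infty$-topos $\cZ^{\cX}$. This property can be read off the $\infty$-category
of sheaves on $\cX$.

\medskip
\noindent\HandCuffRight\ \textsc{Theorem~\ref{main}. ---}
\emph{For an $\infty$-topos $\cX$ to be exponentiable, it is necessary and
sufficient that $\Sh(\cX)$ be continuous, that is, that the colimit functor
$\Ind(\Sh(\cX))\to\Sh(\cX)$ admit a left adjoint.}
\medskip

For ordinary toposes this is due to \textsc{Johnstone} and \textsc{Joyal}, in
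\emph{Continuous categories and exponentiable toposes}~\cite{JJ}. The statement
above was proved by \textsc{Anel} and \textsc{Lejay} in \emph{Exponentiable
higher toposes}~\cite{AL}, and independently by \textsc{Lurie} in
\emph{Spectral Algebraic Geometry}~\cite[Theorem 21.1.6.12]{SAG}.

The proof in~\cite{AL}, modelled on~\cite{JJ}, analyses the exponential
$\mathbb A^{\cX}$ of the object classifier $\mathbb A$. Necessity is deduced
from a theory of injective $\infty$-toposes and their points. For sufficiency,
a candidate for $\mathbb A^{\cX}$ is built from an idempotent comonad, its
universal property is verified by describing sheaves with coends, and a further
argument passes from $\mathbb A$ to all affine $\infty$-toposes.
In~\cite{SAG} the theorem concludes a study of compactly assembled
$\infty$-categories, of the $\infty$-toposes attached to them and of injective
$\infty$-toposes.

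We replace these developments by two observations on a single map. Put
$\cE=\Sh(\cX)$ and present it by a sheafification functor $q:\cP(D)\to\cE$.
Tensoring with an $\infty$-logos $\cL$ gives an essentially surjective functor,
natural in $\cL$:
\[
  q_{\cL}:[D^{\op},\cL]\longrightarrow\cE\otimes\cL\,.
\]
Its source is represented by an affine $\infty$-topos. Its target is what
$\mathbb A^{\cX}$ has to represent.
\begin{itemize}
\item If $\cE$ is continuous, then $q_{\cL}$ has a natural section. Exponentials
  of all affine $\infty$-toposes then exist at once, because a retract of a
  representable functor is representable.
\item If $\mathbb A^{\cX}$ exists, lift the universal sheaf on
  $\cX\times\mathbb A^{\cX}$ to a presheaf. The stalks of this presheaf at the
  points of $\mathbb A^{\cX}$ form a section of $q$ that preserves filtered
  colimits, and such a section makes $\cE$ continuous.
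\end{itemize}

Our contribution is this pair of arguments, Lemmas~\ref{sufficient}
and~\ref{necessary}. The material around them is known, and we reprove whatever
we need from the works above. The reduction to affine $\infty$-toposes and the
computation of products in Section~\ref{toposes} follow~\cite{AL}.
Proposition~\ref{criterion} is a form of the characterisation of continuous
categories as retracts of categories of ind-objects~\cite{JJ},
\cite[\S21.1.2]{SAG}. The naturality of
$\Ind(D)\otimes\cL\simeq[D^{\op},\cL]^{\lex}$ is noted in~\cite{AL} and by
\textsc{Haine}~\cite[\S2.2]{Haine}. Lifting the universal sheaf is the higher
analogue of writing the universal open set as a union of rectangles, which is
how one can prove the necessity half of the theorem of \textsc{Hyland} on
locales~\cite{Hyland}; see the account by \textsc{Huang}~\cite[\S3.3]{Huang}.

The proof is complete at the end of Section~\ref{exponentiable}. In
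Section~\ref{applications} we recover the two other main results of~\cite{AL},
and use the lifting argument once more, in a situation where no exponential is
given in advance.

\medskip
\noindent\HandCuffRight\ \textsc{Theorem~\ref{pushouts}. ---}
\emph{An $\infty$-topos $\cX$ is exponentiable if and only if $\cX\times-$
preserves pushouts.}

\subsection{Conventions on sizes and notation}

We work with three universes, whose elements are called small, large and very
large. Limits and colimits are small. We write $\cS$ and $\widehat{\cS}$ for the
$\infty$-categories of small and of large spaces, $[K,\cC]$ for an
$\infty$-category of functors, $\Map(K,\cC)$ for its maximal subgroupoid, and
$\cP(K)=[K^{\op},\cS]$. A functor is \emph{$\omega$-continuous} if it preserves
filtered colimits. A functor $\cC\to\widehat{\cS}$ is \emph{representable} if it
is equivalent to some $\Map_{\cC}(c,-)$. A \emph{localisation} is a functor
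between presentable $\infty$-categories with a fully faithful right adjoint; we
identify its target with the subcategory of local objects.

\section{\texorpdfstring{$\infty$-toposes}{Infinity-toposes}}\label{toposes}

This section collects generalities in which continuity plays no part. Our
references are HTT~\cite{HTT} and \emph{Higher Algebra}~\cite{HA}; the
vocabulary is that of~\cite{AL}.

\subsection{Definitions}

\begin{definition}
An $\infty$-logos is a left exact localisation of $\cP(K)$ for some small $K$.
With the cocontinuous left exact functors as morphisms, the $\infty$-logoses
form an $\infty$-category $\Log$. The $\infty$-category of $\infty$-toposes is
$\Top=\Log^{\op}$, and $\Sh(\cX)$ is the $\infty$-logos corresponding to $\cX$.
\end{definition}

We shall use three standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $C$ is small and has finite limits, restriction along the
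  Yoneda embedding identifies morphisms of $\infty$-logoses $\cP(C)\to\cL$ with
  left exact functors $C\to\cL$~\cite[5.1.5.6, 6.1.5.2]{HTT}.
\item\label{L2} The $\infty$-category $\Log$ has all
  colimits~\cite[6.3.4.7]{HTT}.
\item\label{L3} Every localisation $\cA\to\cA'$ is the localisation at a small
  set $\Sigma$ of arrows: cocontinuous functors out of $\cA'$ are the
  cocontinuous functors out of $\cA$ that invert
  $\Sigma$~\cite[5.5.4.2, 5.5.4.20]{HTT}. For a left exact localisation of an
  $\infty$-logos the same holds for morphisms of $\infty$-logoses, since the
  inclusion $\cA'\subset\cA$ is left exact.
\end{enumerate}

\subsection{Affine \texorpdfstring{$\infty$-toposes}{infinity-toposes}}

Let $K\subset\overline K$ be the free completion of a small $\infty$-category
under finite limits, and put $\cS[K]=\cP(\overline K)$. By~\ref{L1},
\begin{equation}\label{free}
  \Map_{\Log}(\cS[K],\cL)\simeq\Map(K,\cL)\,.
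\end{equation}
The corresponding $\infty$-topos $\mathbb A^K$ is called \emph{affine}. When $K$
is a point we write $\mathbb A$.

\begin{proposition}\label{presentation}
For every $\infty$-logos $\cN$ there are a small $\infty$-category $K$, a small
set $\Sigma$ and an equivalence, natural in $\cM\in\Log$:
\[
  \Map_{\Log}(\cN,\cM)\simeq
  \Map(K,\cM)\times_{\Map(\Sigma\times\Delta^1,\,\cM)}\Map(\Sigma,\cM)\,.
\]
\end{proposition}

\begin{proof}
Write $\cN$ as a left exact localisation of $\cP(K)$. The restriction
$\cP(\overline K)\to\cP(K)$ is also a left exact localisation, because right Kan
extension along $K\subset\overline K$ is fully faithful. By~\ref{L3}, morphisms
$\cN\to\cM$ are therefore the morphisms $\cS[K]\to\cM$ that invert a certain
small set $\Sigma$ of arrows. The formula says just this, since
$\Map(\Sigma,\cM)\to\Map(\Sigma\times\Delta^1,\cM)$ is the inclusion of the
families of invertible arrows.
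\end{proof}

\subsection{Tensor product of
\texorpdfstring{$\infty$-categories}{infinity-categories}}

Presentable $\infty$-categories and cocontinuous functors carry a symmetric
monoidal structure with unit $\cS$, for which
$\boxtimes:\cA\times\cB\to\cA\otimes\cB$ is the universal functor cocontinuous
in each variable. It has the following
properties~\cite[4.8.1.15 and its proof, 4.8.1.17]{HA}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} There is an equivalence $\cP(D)\otimes\cB\simeq[D^{\op},\cB]$,
  natural in $\cB$. It sends $G\boxtimes b$ to $d\mapsto G(d)\cdot b$, where the
  dot is the tensoring of $\cB$ over $\cS$.
\item\label{T2} If $\cA\to\cA'$ and $\cB\to\cB'$ are the localisations at
  $\Sigma$ and $\Sigma'$, then $\cA\otimes\cB\to\cA'\otimes\cB'$ is the
  localisation at the arrows $\sigma\boxtimes b$ and $a\boxtimes\sigma'$, for
  $\sigma\in\Sigma$, $b\in\cB$, $a\in\cA$, $\sigma'\in\Sigma'$.
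\end{enumerate}
As $\Map(G\boxtimes b,F)\simeq\Map(G,\Map(b,F(-)))$, it follows that:
\begin{enumerate}[label=(T\arabic*),start=3]
\item\label{T3} If $\cP(D)\to\cA$ is a localisation, so is
  $[D^{\op},\cB]\to\cA\otimes\cB$. Its local objects are the functors $F$ such
  that the presheaf $\Map(b,F(-))$ lies in $\cA$ for every $b\in\cB$.
\end{enumerate}

The next statement is~\cite[Example 4.8.1.19]{HA}. We include a proof, along the
lines of the one in~\cite{AL}.

\begin{proposition}\label{product}
For an $\infty$-logos $\cE$, the functor $\cE\otimes-$ restricts to an
endofunctor of $\Log$, which is the coproduct with $\cE$.
\end{proposition}

\begin{proof}
Let $\cL$ be an $\infty$-logos. As in the previous proof, write $\cE$ and $\cL$
as left exact localisations of $\cP(C)$ and $\cP(C')$, at sets $\Sigma$ and
$\Sigma'$, where $C$ and $C'$ have finite limits. Since
$(c,c')\simeq(c,1)\times(1,c')$, a left exact functor on $C\times C'$ amounts to
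a left exact functor on each factor. By~\ref{L1},
$\cP(C\times C')\simeq\cP(C)\otimes\cP(C')$ is thus the coproduct of $\cP(C)$
and $\cP(C')$ in $\Log$, with structure maps $-\boxtimes1$ and $1\boxtimes-$.
By~\ref{T1},
\begin{equation}\label{box}
  F\boxtimes G\simeq(F\boxtimes1)\times(1\boxtimes G)\,.
\end{equation}

By~\ref{T2}, the subcategory $\cE\otimes\cL\subset\cP(C\times C')$ is the
intersection of $[C'^{\,\op},\cE]$ and $[C^{\op},\cL]$. These two subcategories
have left exact reflectors, and are closed under $\kappa$-filtered colimits for
some regular cardinal $\kappa$. Apply the two reflectors alternately $\kappa$
times, taking colimits at limit stages. The result lies in both subcategories,
and no step changes the maps into an object of their intersection. So this
process is the reflector onto $\cE\otimes\cL$. It is left exact, because
filtered colimits of presheaves are. Hence $\cE\otimes\cL$ is an $\infty$-logos,
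in which~\eqref{box} still holds.

A morphism out of $\cP(C\times C')$ factors through $\cE\otimes\cL$ if and only
if it inverts all $\sigma\boxtimes G$ and $F\boxtimes\sigma'$. By~\eqref{box},
this means that it inverts all $\sigma\boxtimes1$ and $1\boxtimes\sigma'$, that
is, that its two components factor through $\cE$ and $\cL$. So $\cE\otimes\cL$
is the coproduct. Finally, for a morphism $f:\cL\to\cL'$, formula~\eqref{box}
shows that $\Id\amalg f$ sends $x\boxtimes z$ to $x\boxtimes f(z)$, naturally in
$x$ and $z$. It is therefore $\Id\otimes f$.
\end{proof}

\section{Exponentiable
\texorpdfstring{$\infty$-toposes}{infinity-toposes}}\label{exponentiable}

We first express continuity by the existence of a section, and then prove the
theorem. Each implication asks for an adjoint functor, and in each case it will
be supplied by the following standard lemma.

\begin{lemma}\label{retract}
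If $\cC$ has sequential colimits, every retract of a representable functor
$\cC\to\widehat{\cS}$ is representable.
\end{lemma}

\begin{proof}
Let $i:F\to\Map(c,-)$ and $r:\Map(c,-)\to F$ satisfy $ri\simeq\Id$, and let
$e:c\to c$ induce $ir$. Consider the tower whose maps are alternately $i$ and
$r$. Computed on the copies of $F$, its limit is $F$. Computed on the copies of
$\Map(c,-)$, its limit is represented by the colimit of
$c\xrightarrow{e}c\xrightarrow{e}\cdots$.
\end{proof}

\subsection{Continuous
\texorpdfstring{$\infty$-categories}{infinity-categories}}

Let $\cE$ be a presentable $\infty$-category and $y:\cE\to\Ind(\cE)$ its free
completion under filtered colimits: if $\cM$ has filtered colimits, restriction
along $y$ is an equivalence from $\omega$-continuous functors $\Ind(\cE)\to\cM$
to $[\cE,\cM]$~\cite[5.3.6.2]{HTT}. The identity of $\cE$ extends to the colimit
functor $\varepsilon:\Ind(\cE)\to\cE$, which is left adjoint to $y$, with
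invertible counit $\varepsilon y\simeq\Id$. For a small full subcategory
$D\subset\cE$, the $\infty$-category $\Ind(D)$ is a full subcategory of
$\Ind(\cE)$, closed under filtered colimits.

\begin{definition}
The $\infty$-category $\cE$ is continuous if $\varepsilon$ has a left adjoint.
\end{definition}

By a \emph{generating subcategory} $D\subset\cE$ we shall mean the subcategory
of $\kappa$-compact objects, for a regular cardinal $\kappa$ such that $\cE$ is
$\kappa$-presentable. It is small, it is closed under finite colimits, and every
object of $\cE$ is a filtered colimit of objects of $D$. Any small set of
objects lies in some generating subcategory. The cocontinuous extension $q$ of
the inclusion $D\subset\cE$ is a localisation, which we call
\emph{sheafification}. It is the composite of two localisations
\[
  q:\cP(D)\xrightarrow{\ \ell\ }\Ind(D)\xrightarrow{\ \varepsilon_D\ }\cE\,,
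\]
where $\ell$ is the reflector onto the left exact presheaves and $\varepsilon_D$
is the restriction of $\varepsilon$~\cite[\S5.3.5, \S5.5.1]{HTT}.

\begin{proposition}\label{criterion}
For a presentable $\infty$-category $\cE$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cE$ is continuous;
\item for some generating subcategory $D$, the functor
  $\varepsilon_D:\Ind(D)\to\cE$ has a cocontinuous section;
\item for some generating subcategory $D$, the functor $q:\cP(D)\to\cE$ has an
  $\omega$-continuous section.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\beta$ be left adjoint to $\varepsilon$. Then
$\varepsilon\beta$ is left adjoint to $\varepsilon y\simeq\Id$, so $\beta$ is a
section of $\varepsilon$. Fix a generating subcategory $D_0$. Each $\beta(d)$
with $d\in D_0$ is a small filtered colimit of objects $y(x)$; choose $D$
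containing all these $x$. Since $\beta$ preserves filtered colimits, it takes
all its values in $\Ind(D)$. It is then left adjoint to $\varepsilon_D$, hence
cocontinuous as a functor to $\Ind(D)$.

(ii)$\Rightarrow$(iii). The inclusion $\Ind(D)\subset\cP(D)$ is an
$\omega$-continuous section of $\ell$.

(iii)$\Rightarrow$(i). Composing the given section with $\ell$, we get an
$\omega$-continuous functor $s:\cE\to\Ind(\cE)$ with $\varepsilon s\simeq\Id$.
This equivalence transposes to a transformation $s\varepsilon y\simeq s\to y$,
which $\varepsilon$ inverts. By the universal property of $y$, the latter
extends to a transformation $\theta:s\varepsilon\to\Id$ of $\omega$-continuous
functors, and $\varepsilon\theta$ is again invertible. For $x\in\cE$ and
$F\in\Ind(\cE)$, consider the maps, natural in $F$:
\[
  \Map(x,\varepsilon F)\xrightarrow{\ g\,\mapsto\,\theta_F\circ s(g)\ }
  \Map(sx,F)\xrightarrow{\ \varepsilon\ }\Map(\varepsilon sx,\varepsilon F)\,.
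\]
Their composite $g\mapsto\varepsilon(\theta_F)\circ\varepsilon s(g)$ is an
equivalence. So $\Map(x,\varepsilon(-))$ is a retract of $\Map(sx,-)$, and it is
representable by Lemma~\ref{retract}. As this holds for every $x$, the functor
$\varepsilon$ has a left adjoint.
\end{proof}

\subsection{Exponentiability theorem}

\begin{theorem}\label{main}
For an $\infty$-topos $\cX$ to be exponentiable, it is necessary and sufficient
that $\Sh(\cX)$ be continuous.
\end{theorem}

Put $\cE=\Sh(\cX)$. By Proposition~\ref{product}, $\cX$ is exponentiable if and
only if $\cE\otimes-:\Log\to\Log$ has a left adjoint, that is, if and only if
the functor
\begin{equation}\label{exp}
  \cL\longmapsto\Map_{\Log}(\cN,\cE\otimes\cL)
\end{equation}
is representable for every $\infty$-logos $\cN$. For a generating subcategory
$D\subset\cE$, let
\[
  q_{\cL}=q\otimes\cL:[D^{\op},\cL]\longrightarrow\cE\otimes\cL\,.
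\]
This functor is natural in $\cL$ by~\ref{T1} and essentially surjective
by~\ref{T3}. The two lemmas below are the two halves of the theorem.

\begin{lemma}\label{sufficient}
If $\cE$ is continuous, then $\cX$ is exponentiable.
\end{lemma}

\begin{proof}
By Proposition~\ref{criterion}, we may choose $D$ so that $\varepsilon_D$ has a
cocontinuous section $\beta$. Factor $q_{\cL}$ as
\[
  [D^{\op},\cL]\xrightarrow{\ \ell\otimes\cL\ }\Ind(D)\otimes\cL
  \xrightarrow{\ \varepsilon_D\otimes\cL\ }\cE\otimes\cL\,.
\]
Each factor has a section which is natural in $\cL\in\Log$. For the second, take
$\beta\otimes\cL$. For the first, note that the full subcategories
$[D^{\op},\cL]^{\lex}$ of left exact functors form a subfunctor of
$[D^{\op},-]$, because morphisms of $\infty$-logoses are left exact.
By~\ref{T3}, the restriction of $\ell\otimes\cL$ to this subfunctor is an
equivalence; take its inverse.

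Consequently, for every small $\infty$-category $K$, the functor
$\cL\mapsto\Map(K,\cE\otimes\cL)$ is a retract of
$\cL\mapsto\Map(K\times D^{\op},\cL)$. The latter is representable
by~\eqref{free}, hence so is the former by Lemma~\ref{retract} and~\ref{L2}.
Now Proposition~\ref{presentation}, with $\cM=\cE\otimes\cL$,
exhibits~\eqref{exp} as a pullback of three functors of this form. It is
represented by the corresponding pushout in $\Log$.
\end{proof}

\begin{lemma}\label{necessary}
If $\cX$ is exponentiable, or merely if $\mathbb A^{\cX}$ exists, then $\cE$ is
continuous.
\end{lemma}

\begin{proof}
The hypothesis gives an $\infty$-logos $\cR$ and a natural equivalence
$\Map_{\Log}(\cR,\cL)\simeq\Map(\ast,\cE\otimes\cL)$. Let $u\in\cE\otimes\cR$ be
the image of $\Id_{\cR}$. Take any generating subcategory $D$, and choose
$v:D^{\op}\to\cR$ with $q_{\cR}(v)\simeq u$. By the Yoneda lemma and the
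naturality of $q_{\cL}$, our equivalence is
\begin{equation}\label{universal}
  \Map_{\Log}(\cR,\cL)\longrightarrow\Map(\ast,\cE\otimes\cL)\,,\qquad
  f\longmapsto q_{\cL}(f\circ v)\,.
\end{equation}

Let $\pt\subset[\cR,\cS]$ be the full subcategory of morphisms of
$\infty$-logoses. It is closed under filtered colimits, since in $\cS$ these
commute with colimits and with finite limits. Therefore the functor
\[
  t:\pt\longrightarrow\cP(D)\,,\qquad p\longmapsto p\circ v\,,
\]
is $\omega$-continuous.

Now take $\cL=[K,\cS]$, with $K$ small. Limits and colimits in $\cL$ are
pointwise, so $\Map_{\Log}(\cR,\cL)\simeq\Map(K,\pt)$. By~\ref{T1}, $q_{\cL}$ is
the functor $[K,\cP(D)]\to[K,\cE]$ of composition with $q$.
Thus~\eqref{universal} is the map $\Map(K,\pt)\to\Map(K,\cE)$ induced by $qt$.
As it is an equivalence for every $K=\Delta^n$, the functor $qt$ is an
equivalence. Then $t\circ(qt)^{-1}$ is an $\omega$-continuous section of $q$,
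and Proposition~\ref{criterion} applies.
\end{proof}

\begin{remark}
Apart from the last step of Lemma~\ref{sufficient}, the two proofs only use that
$\cE$ is presentable. They show that a presentable $\infty$-category $\cE$ is
continuous if and only if $\cL\mapsto\Map(\ast,\cE\otimes\cL)$ is representable,
that is, if and only if $\cE$-valued sheaves have a classifying $\infty$-topos.
\end{remark}

\section{Applications}\label{applications}

Nothing in this section is needed for Theorem~\ref{main}. We keep the notation
$\cE=\Sh(\cX)$. For a presentable $\cC$, the $\infty$-category $\Sh(\cX,\cC)$ of
$\cC$-valued sheaves, that is, of limit-preserving functors $\cE^{\op}\to\cC$,
is equivalent to $\cE\otimes\cC$~\cite[4.8.1.17]{HA}.

\subsection{Stable sheaves and
\texorpdfstring{$\omega$}{omega}-continuous sheaves}

Both corollaries below are theorems of \textsc{Anel} and
\textsc{Lejay}~\cite{AL}. Let $\cX$ be exponentiable. By Theorem~\ref{main} and
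the proof of Proposition~\ref{criterion}, there is a generating subcategory $D$
such that $\varepsilon_D$ has a left adjoint $\beta$. It is fully faithful,
because the right adjoint of $\varepsilon_D$ is.

\begin{corollary}
The $\infty$-category $\Sh(\cX,\Sp)$ of sheaves of spectra is dualisable among
presentable stable $\infty$-categories.
\end{corollary}

\begin{proof}
The cocontinuous functors $\beta\otimes\Sp$ and $\varepsilon_D\otimes\Sp$ make it
a retract of $\Ind(D)\otimes\Sp$, which is stable and compactly generated. Such
retracts are dualisable~\cite[Proposition D.7.3.1]{SAG}.
\end{proof}

For $c,d\in D$ put $w(c,d)=\Map(yc,\beta d)$. The counit
$\beta\varepsilon_D\to\Id$ gives a map $w(c,d)\to\Map(c,d)$. For a functor
$F:D^{\op}\to\cL$, write $F_!:G\mapsto\int^{d}G(d)\cdot F(d)$ for its
cocontinuous extension to $[D,\cS]$.

\begin{corollary}
For every $\infty$-logos $\cL$, and naturally in $\cL$, the $\infty$-category
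$\Sh(\cX,\cL)$ is equivalent to that of the left exact functors
$F:D^{\op}\to\cL$ for which
\[
  \int^{d\in D}w(c,d)\cdot F(d)\longrightarrow F(c)
\]
is invertible for all $c\in D$.
\end{corollary}

\begin{proof}
Tensor the adjunction $\beta\dashv\varepsilon_D$ with $\cL$. This embeds
$\cE\otimes\cL$ in $\Ind(D)\otimes\cL\simeq[D^{\op},\cL]^{\lex}$, as the objects
$F$ for which the counit $W_{\cL}F\to F$ is invertible, where
$W_{\cL}=\beta\varepsilon_D\otimes\cL$. All of this is compatible with morphisms
of $\infty$-logoses. Now $F=F_!\circ h$, where $h:D^{\op}\to[D,\cS]$ is the
Yoneda embedding, and $F_!$ is a morphism by~\ref{L1}. Over $[D,\cS]$ the functor
$W$ is $\beta\varepsilon_D$ applied pointwise, so the counit at $h$ has
components $w(c,-)\to\Map(c,-)$. Their images under $F_!$ are the displayed
maps.
\end{proof}

\subsection{Preservation of pushouts}

The last statement is an analogue of the theorem of \textsc{Day} and
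\textsc{Kelly} on products of quotient maps~\cite{DK}. It may also be compared
with the theorem of \textsc{Efimov} that a presentable stable $\infty$-category
is dualisable if and only if it is flat~\cite{Efimov}.

\begin{theorem}\label{pushouts}
An $\infty$-topos $\cX$ is exponentiable if and only if $\cX\times-$ preserves
pushouts.
\end{theorem}

\begin{proof}
Left adjoints preserve pushouts. Conversely, suppose that $\cE\otimes-$ preserves
pullbacks in $\Log$; these are computed on the underlying
$\infty$-categories~\cite[6.3.2.3]{HTT}. Let $D$ be the generating subcategory
attached to an uncountable $\kappa$, and let $\Phi$ be a small set representing
all diagrams $\varphi:J\to D$ indexed by $\kappa$-small directed posets. For a
presentable $\cM$, let $\cM_\Phi\subset[D,\cM]$ consist of the functors that
preserve the colimits of these diagrams. It is the pullback of
\[
  [D,\cM]\longrightarrow[\Phi\times\Delta^1,\cM]\longleftarrow[\Phi,\cM]\,,
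\]
where the first functor sends $G$ to the arrows
$\varinjlim G\varphi\to G(\varinjlim\varphi)$. By~\ref{T1}, this cospan is the
tensor product of $\cM$ with the cospan for $\cS$. We thus have a functor
$\cM\otimes\cS_\Phi\to\cM_\Phi$, natural in $\cM$.

The cospan for $\cS$ lies in $\Log$, since filtered colimits of spaces are left
exact. By hypothesis, $\cE\otimes\cS_\Phi\to\cE_\Phi$ is then an equivalence.
As $q\otimes\cS_\Phi$ is essentially surjective, the inclusion $D\subset\cE$,
which belongs to $\cE_\Phi$, is equivalent to $qs_0$ for some
$s_0\in\cP(D)_\Phi$. Let $s:\cE\to\cP(D)$ be the extension of $s_0$ that
preserves $\kappa$-filtered colimits. It is a section of $q$.

It remains to see that $s$ is $\omega$-continuous. Since $\kappa$ is uncountable,
every directed poset is the $\kappa$-directed union of its $\kappa$-small
directed subposets. So $s$ preserves the colimit of every directed diagram in
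$D$. This says that $s\varepsilon_D$ is the $\omega$-continuous extension of
$s_0$ to $\Ind(D)$. Every filtered diagram in $\cE$ lifts along the localisation
$\varepsilon_D$, so $s$ preserves its colimit too. We conclude by
Proposition~\ref{criterion} and Theorem~\ref{main}.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
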